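\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\bbox{\hfill\rule{4pt}{9pt}\bigbreak}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}

\title{Small families under subdivision: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Loebl and Seymour proved that if $H$ has maximum degree at most $d$, then only exponentially many unlabelled
$d$-connected $n$-vertex graphs of bounded degree contain no subdivision of $H$. The main step is to show that, in a
$d$-connected graph of bounded degree, a large complete minor forces a subdivision of $H$. We give a short proof, in which their
tangle arguments are replaced by one inequality, proved by double counting. It also shows that a complete minor of order
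$2\Delta^3|V(H)|^2$ is enough, where $\Delta\ge 2$ bounds the degree.
\end{abstract}

\section{Introduction}

Graphs here are finite and simple. A graph {\em contains a subdivision of $H$} if it has a subgraph that can be made from $H$
by replacing the edges with internally disjoint paths. A vertex set is {\em connected} if it induces a non-null connected subgraph.
A {\em model of $K_t$} is a list of $t$ pairwise disjoint connected sets, called {\em branch sets}, every two of which are joined by an edge;
a graph with such a model has a {\em $K_t$ minor}.

Excluding a minor leaves few graphs. This was shown for labelled graphs by Norine, Seymour, Thomas and Wollan~\cite{NSTW},
and in the following stronger form by Amini, Fomin and Saurabh~\cite{AFS}:

\begin{thm}\label{minors}
For each $t$ there is a constant $c$ such that, for every $n$, at most $c^n$ unlabelled graphs on $n$ vertices have no $K_t$ minor.
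\end{thm}

What if we exclude a subdivision instead? No cubic graph contains a subdivision of $K_5$, and the number of cubic graphs
grows superexponentially, so some further hypothesis is needed. Chudnovsky, Loebl and Seymour~\cite{CLS} proved that connectivity and
bounded degree together suffice:

\begin{thm}\label{main}
For all $d,d'\ge 0$ and every graph $H$ of maximum degree at most $d$, there is a constant $c>0$ with the following property.
For every $n$, the number of unlabelled $n$-vertex graphs that are $d$-connected, have maximum degree at most $d'$, and contain no
subdivision of $H$ is at most $c^n$.
\end{thm}

They also gave examples showing that the bound on degree cannot be dropped, and that $d$-connectivity cannot in general be weakened to
$(d-1)$-connectivity. Our purpose is to give a simpler proof of \ref{main}. We will show:

\begin{thm}\label{force}
Let $\Delta\ge 2$, and let $H$ have $s\ge 1$ vertices and maximum degree at most $d$. Every $d$-connected graph with maximum degree
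at most $\Delta$ and with a $K_t$ minor, where $t=2\Delta^3s^2$, contains a subdivision of $H$.
\end{thm}

Taking $\Delta=\max(d',2)$, we see that the graphs counted in \ref{main} have no $K_t$ minor, and so \ref{main} follows from \ref{minors}.
This deduction is the one made in~\cite{CLS}, and the work lies in \ref{force}.

In~\cite{CLS}, \ref{force} is proved with $t$ of order $(\Delta s)^{d+1}$ for fixed $d$. That proof uses the theory of tangles and
their matroids~\cite{GM10}, theorem 7.2 of~\cite{GM23}, and an induction bounding the rank of a union of paths with a common end.
The same theorem of~\cite{GM23} underlies related work of Marx and Wollan~\cite{MW} on immersions, and of Liu and Thomas~\cite{LT}
on the structure of graphs with no subdivision of $H$. It is recorded in~\cite{CLS} that Liu found a derivation of the qualitative form of
\ref{force} from heavier machinery.

We need none of these tools. We keep the outline of~\cite{CLS}, which also appears in~\cite{LT,MW}: find $s$ vertices that are
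simultaneously well attached to the minor, and then join them up by means of a linkage theorem of Robertson and Seymour~\cite{GM13}.
The difference is in how the vertices are found. We choose them greedily, so that cutting all of them off from the minor costs as much as
cutting off each one separately. The inequality of section~\ref{sec:uncross} shows that the greedy choice can always be made.
Apart from the linkage theorem, the proof of \ref{force} uses only the theorems of Menger and Tur\'an.

The proof occupies sections \ref{sec:uncross}--\ref{sec:build}. Section~\ref{sec:edge}, which is not needed for \ref{main}, recovers a
variant from~\cite{CLS} that involves edge-connectivity.

\section{Uncrossing}\label{sec:uncross}

For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$.
The next result trades $m$ sets for their private parts together with all but $\Delta$ of their level sets, without increasing the total boundary.
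It is a relative of the three-set inequality for edge-cuts in Lov\'asz's book~\cite[problem 6.48]{lovasz}. The idea of uncrossing many
cuts into private parts and a shared part has also been used for minimum $k$-cuts, by Kamidoi, Yoshida and Nagamochi~\cite{KYN} and by
Chandrasekaran and Chekuri~\cite{CC}.

\begin{thm}\label{uncross}
Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge 2$, and let $X_1,\ldots,X_m\subseteq V(G)$. Let $P_i$ be the set of
vertices of $X_i$ that belong to no $N[X_h]$ with $h\ne i$, and let $L_j$ be the set of vertices that belong to at least $j$ of
$X_1,\ldots,X_m$. Then
$$\sum_{1\le i\le m}|N(P_i)|+\sum_{\Delta<j\le m}|N(L_j)|\le \sum_{1\le i\le m}|N(X_i)|.$$
\end{thm}
\Proof
Fix a vertex $x$, and let $a,b,c$ be the numbers of indices $i$ with $x\in X_i$, with $x\in N(X_i)$, and with $x\in N(P_i)$, respectively.
We must show that the left side counts $x$ at most $b$ times. If $x\in N(L_j)$, then $x$ is not in $L_j$ but has a neighbour there,
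and so $a<j\le a+b$. This settles the case $c=0$, so let $c>0$. It is enough to show that
$$c\le b\quad\mbox{and}\quad a+c\le \Delta,$$
for then every $j>\Delta$ with $x\in N(L_j)$ is one of the $b-c$ integers with $a+c<j\le a+b$.

If $a=0$, then $x\in N(P_i)$ implies $x\in N(X_i)$, so $c\le b$; and $c\le \Delta$ because $P_1,\ldots,P_m$ are pairwise disjoint.
Now suppose that $x\in X_i$ for some $i$. Then $x$ has no neighbour in $P_h$ for $h\ne i$, so $c=1$ and $x\in N(P_i)$. Having a neighbour in $P_i$,
the vertex $x$ lies in no $X_h$ with $h\ne i$, so $a=1$. Finally, $x\in X_i\setminus P_i$, so $x\in N(X_h)$ for some $h$, and $b\ge 1$.
This proves \ref{uncross}.~\bbox

\section{Rank}\label{sec:rank}

Let $C_1,\ldots,C_t$ be a model of $K_t$ in $G$. Relative to this model, we call $X\subseteq V(G)$ {\em small} if $N[X]$ is disjoint from
some branch set. Subsets of small sets are small.

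\begin{thm}\label{small}
If $X$ is small, then $N[X]$ meets at most $|N(X)|$ branch sets. Consequently, if $X_1,\ldots,X_m$ are small and
$|N(X_1)|+\cdots+|N(X_m)|<t$, then $X_1\cup\cdots\cup X_m$ is small.
\end{thm}
\Proof
Let $C_j$ be disjoint from $N[X]$. If $C_i$ meets $X$, then the connected set $C_i\cup C_j$ contains a vertex of $N(X)$, and this vertex
lies in $C_i$. Thus every branch set that meets $N[X]$ also meets $N(X)$, and both statements follow. This proves \ref{small}.~\bbox

The {\em rank} $r(Z)$ of a small set $Z$ is the minimum of $|N(X)|$ over all small sets $X\supseteq Z$; we write $r(v)$ for $r(\{v\})$.
(This is a version of the rank in a tangle~\cite{GM10,CLS}.) If $G$ has maximum degree at most $\Delta$ and
$(\Delta+1)|Z|<t$, then $Z$ is small and $r(Z)\le \Delta|Z|$. In particular, under the hypotheses of the next result, every set of at
most $s$ vertices has a rank.

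We use Tur\'an's theorem in the following form: a graph with $t$ vertices and at most $\ell t$ edges has a stable set of size at least $t/(2\ell+1)$.

\begin{thm}\label{add}
Let $\Delta\ge 2$, $s\ge 1$ and $t\ge 2\Delta^3s^2$. Let $G$ have maximum degree at most $\Delta$, let $C_1,\ldots,C_t$ be a model of $K_t$ in $G$,
and let $v_i\in C_i$ for each $i$. Then for every $Z\subseteq V(G)$ with $|Z|<s$, there exists $i$ such that
$r(Z\cup\{v_i\})\ge r(Z)+r(v_i)$.
\end{thm}
\Proof
Put $k=\Delta s$ and $m=\Delta k$, so that $r(Z)<k$ and $t\ge 2km$. Suppose there is no such $i$. For each $i$, choose a small set
$X_i\supseteq Z\cup\{v_i\}$ with $|N(X_i)|$ minimum; then
$$|N(X_i)|\le k\quad\mbox{and}\quad |N(X_i)|\le r(Z)+r(v_i)-1.$$
By \ref{small}, $N[X_i]$ contains at most $k-1$ vertices $v_j$ with $j\ne i$. Apply Tur\'an's theorem to the graph on $\{1,\ldots,t\}$ in which
distinct $i,j$ are adjacent if $v_j\in N[X_i]$ or $v_i\in N[X_j]$. Since $t/(2k-1)\ge m$, we may renumber so that $v_j\notin N[X_i]$ for all
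distinct $i,j\le m$.

Define $P_i$ and $L_j$ from $X_1,\ldots,X_m$ as in \ref{uncross}. All these sets are small, by \ref{small}, since $mk<t$. Moreover $v_i\in P_i$
and $Z\subseteq L_j$ for $1\le i,j\le m$. Hence \ref{uncross} gives
$$\sum_{i=1}^m r(v_i)+(m-\Delta)r(Z)\le \sum_{i=1}^m|N(X_i)|\le \sum_{i=1}^m r(v_i)+m\,r(Z)-m.$$
Thus $m\le \Delta r(Z)<\Delta k=m$, a contradiction. This proves \ref{add}.~\bbox

\section{Building the subdivision}\label{sec:build}

A {\em separation} of $G$ is a pair $(A,B)$ of sets with union $V(G)$, such that no edge joins $A\setminus B$ to $B\setminus A$.
The linkage theorem we need is theorem (5.4) of Robertson and Seymour~\cite{GM13}:

\begin{thm}\label{link}
Let $W\subseteq V(G)$, and let $C_1,\ldots,C_p$ be a model of $K_p$ in $G$, where $p\ge 3|W|/2$. Suppose that $|A\cap B|\ge |W|$ for every
separation $(A,B)$ such that $A$ includes $W$ and is disjoint from some $C_i$. Then, whenever $W$ is partitioned into nonempty sets
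$W_1,\ldots,W_q$, there are pairwise disjoint connected sets $T_1,\ldots,T_q$ with $T_i\cap W=W_i$ for each $i$.
\end{thm}

If $X$ is small and nonempty, then $N(X)$ separates $X$ from a branch set; so in a $d$-connected graph, $|N(X)|\ge d$ for every such $X$.
Therefore \ref{force}, and with it \ref{main}, follows from:

\begin{thm}\label{build}
Let $\Delta\ge 2$, let $H$ have $s\ge 1$ vertices and maximum degree at most $d$, and let $t\ge 2\Delta^3s^2$. Let $G$ have maximum degree at
most $\Delta$, and a model of $K_t$ in which every branch set contains a vertex of rank at least $d$. Then $G$ contains a subdivision of $H$.
\end{thm}
\Proof
We may assume that $d\ge 1$, since $|V(G)|\ge s$. Applying \ref{add} $s$ times, starting from the empty set, we obtain a set
$Z=\{z_1,\ldots,z_s\}$ of vertices, each of rank at least $d$, with
$$r(Z)\ge r(z_1)+\cdots+r(z_s).$$
For each $i$, choose a small set $Y_i$ containing $z_i$ with $|N(Y_i)|=r(z_i)$. By passing to the component of $G[Y_i]$ that contains $z_i$, we may assume
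that $Y_i$ is connected. Let $Y=Y_1\cup\cdots\cup Y_s$ and $W=N(Y)$. Since each $r(z_i)\le \Delta$, it follows that $|W|\le \Delta s$, and \ref{small}
shows that $Y$ is small and meets at most $\Delta s$ branch sets.

\step{1}{$|W|=r(Z)$; the sets $N(Y_1),\ldots,N(Y_s)$ partition $W$; and $Y_1,\ldots,Y_s$ are pairwise disjoint.}
We have $W\subseteq N(Y_1)\cup\cdots\cup N(Y_s)$, while
$$|W|\ge r(Z)\ge |N(Y_1)|+\cdots+|N(Y_s)|.$$
This gives the first two statements. In particular no $N(Y_i)$ meets $Y$, and so each $Y_i$ is the vertex set of a component of $G[Y]$.
These components are distinct, because the sets $N(Y_i)$ are nonempty and pairwise disjoint. This proves (1).

\step{2}{For each $i$ there are $d$ paths from $z_i$ to $N(Y_i)$, pairwise sharing only $z_i$, each with all its vertices except the last in $Y_i$.}
Let $S\subseteq V(G)\setminus\{z_i\}$ meet every path from $z_i$ to $N(Y_i)$, and let $X$ be the vertex set of the component of $G\setminus S$ that
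contains $z_i$. Then $X\subseteq Y_i$, so $X$ is small, and $|S|\ge |N(X)|\ge r(z_i)\ge d$. Menger's theorem now supplies the paths; we stop each
at its first vertex in $N(Y_i)$. This proves (2).

\step{3}{The hypotheses of \ref{link} hold for $W$ in $G\setminus Y$, with the model formed by the branch sets disjoint from $Y$.}
There are at least $t-\Delta s\ge 2|W|$ of these branch sets. Let $(A,B)$ be a separation of $G\setminus Y$ such that $A$ includes $W$ and is disjoint
from one of them, and put $X=Y\cup(A\setminus B)$. In $G$ we have $N[X]\subseteq Y\cup A$, so $X$ is small and $N(X)\subseteq A\cap B$.
Since $Z\subseteq X$, we deduce from (1) that $|A\cap B|\ge r(Z)=|W|$. This proves (3).

\bigskip
Let $V(H)=\{h_1,\ldots,h_s\}$. To each edge $h_ih_j$ of $H$ assign two of the paths of (2), one from $z_i$ and one from $z_j$, using no path twice;
this is possible since $H$ has maximum degree at most $d$. By (1), the last vertices of these paths form disjoint pairs in $W$, one pair for each edge of $H$.
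Apply \ref{link} to the partition of $W$ into these pairs and singletons. We obtain pairwise disjoint paths of $G\setminus Y$, one joining each pair.
By (1) and (2), their union with the assigned paths and the vertices $z_1,\ldots,z_s$ is a subdivision of $H$. This proves \ref{build}.~\bbox

\section{Edge-connectivity}\label{sec:edge}

It is also shown in~\cite{CLS} that for $d\in\{4,5\}$ the connectivity hypothesis of \ref{force} can be relaxed. This too can be deduced
from \ref{build}. The argument for (1) below is adapted from~\cite{CLS}.

\begin{thm}\label{edge}
Let $d\in\{4,5\}$, and let $H$ have $s\ge 1$ vertices and maximum degree at most $d$. Let $G$ be $(d-1)$-connected and $d$-edge-connected, with maximum degree at
most $\Delta$. If $G$ has a $K_t$ minor, where $t=22\Delta^4s^2$, then $G$ contains a subdivision of $H$.
\end{thm}
\Proof
Note that $\Delta\ge 4$. Fix a model $C_1,\ldots,C_t$. Every nonempty small set $X$ has $|N(X)|\ge d-1$; call $X$ a {\em pocket} if it is small and connected and
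equality holds. Thus a vertex that lies in no pocket has rank at least $d$. By \ref{small}, the union of two pockets $X,Y$ is small. If they intersect, then the
submodular inequality
$$|N(X\cup Y)|+|N(X\cap Y)|\le |N(X)|+|N(Y)|$$
shows that $X\cup Y$ is a pocket. Hence the maximal pockets are pairwise disjoint.

\step{1}{If $X$ is a maximal pocket, then some vertex of $N(X)$ lies in no pocket.}
At least $d$ edges leave $X$, so some $u\in N(X)$ has two neighbours in $X$. Suppose that $u$ lies in a maximal pocket $Y$; then $X\cap Y=\emptyset$.
Let $\alpha=|N(X)\cap Y|\ge 1$ and $\beta=|N(Y)\cap X|\ge 2$. The set $X\cup Y$ is small and connected but is not a pocket, and so
$$d\le |N(X\cup Y)|\le 2(d-1)-\alpha-\beta.$$
This forces $d=5$, $\alpha=1$ and $\beta=2$. But then $N(Y\setminus\{u\})$ is a subset of the three-element set $\{u\}\cup (N(Y)\setminus X)$, and
so $Y=\{u\}$. Thus $u$ has degree four, although $G$ is $5$-edge-connected. This proves (1).

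\bigskip
For each $i$ choose $v_i\in C_i$. If $v_i$ lies in no pocket, let $u_i=v_i$ and $Q_i=\{v_i\}$. Otherwise, let $X$ be the maximal pocket containing $v_i$,
choose $u_i\in N(X)$ as in (1), and let $Q_i=X\cup\{u_i\}$. In both cases $Q_i$ is connected and contains $v_i$, and $u_i$ lies in no pocket.

Fix $i$, and suppose that $Q_i$ meets $C_j\cup Q_j$. Since the maximal pockets are disjoint, either $Q_i$ meets $C_j$ or $u_j=u_i$. By \ref{small},
the first holds for at most four values of $j$. If $u_j=u_i$, then $v_j$ either equals $u_i$ or lies in one of the at most $\Delta$ maximal pockets
containing a neighbour of $u_i$; by \ref{small}, this holds for at most $4\Delta+1$ values of $j$. So $Q_i$ meets $C_j\cup Q_j$ for at most
$4\Delta+4\le 5\Delta$ values of $j\ne i$.

By Tur\'an's theorem, at least $t/(10\Delta+1)\ge 2\Delta^3s^2$ of the sets $C_i\cup Q_i$ are pairwise disjoint, and these form a new model.
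A set that is small for the new model is small for the old one, so each $u_i$ still has rank at least $d$. Now \ref{build} applies.
This proves \ref{edge}.~\bbox

\end{document}
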